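\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bfseries Hidden Strangeness in Nucleons and the Three-Quark Term\\
in the Magnetic Moment Sum Rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{135mm}
\centerline{\bf Abstract}
The octet magnetic moments fix the sea-quark part of the nucleon moment up to a three-quark term, which has so far only been estimated. We show that this term has no piece of order $m_q^{1/2}$, and calculate it in closed form at its leading order in the combined chiral and $1/N_c$ expansion. In the one-loop meson cloud we fix its sign and bound it for every form factor. A relation between the strange magnetic radius and the octet moments also follows.
\end{minipage}
\end{center}

\section{Introduction}

Three constituent quarks account for most of a baryon's magnetic moment. The moments are known well enough that one can also look in them for the part due to closed quark loops. Let $L_q$ be the contribution to the nucleon moment of a loop of flavour $q$ and unit charge. For degenerate light quarks $l=u,d$, the strange moment and the total sea moment are
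\begin{equation}
G_M^s(0)=L_s,\qquad \Delta=\tfrac13(L_l-L_s).
\end{equation}
Particle symbols will stand for moments in nuclear magnetons. We put
\[
V_N=p-n,\quad V_\Sigma=\Sigma^+-\Sigma^-,\quad V_\Xi=\Xi^0-\Xi^-,\quad
T=\sqrt3\,\mu(\Lambda\Sigma)>0 .
\]

Gerasimov \cite{Ge} obtained $\Delta=[3(p+n)-V_\Sigma-V_\Xi]/6=-0.06$. His sum rule neglects the dependence of a quark's moment on the flavour of its companions. Leinweber and collaborators \cite{Le} took that dependence from the lattice; their result corresponds to $\Delta=-0.09\pm0.02$. The strongest relation of this kind known to us is that of Dillon and Morpurgo \cite{DM}:
\begin{equation}
S\equiv\tfrac1{12}\left[6(p+n)-V_N-2V_\Sigma-V_\Xi+2T\right]=\Delta+R .
\label{S}
\end{equation}
The remainder $R$ comes only from $SU(3)$-breaking currents that involve all three valence quarks. They showed that the octet data cannot fix $R$, and estimated its size but did not calculate it. This left the range $-0.11<\Delta<0.02$, before experimental errors.

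Here we calculate $R$. There are three results.
\begin{itemize}
\item[(A)] In the chiral limit $R=O(m_q\ln m_q)$, while $\Delta\sim m_q^{1/2}$. The same combination $S$ then fixes the strange magnetic radius, Eq.~(\ref{rad}).
\item[(B)] In the combined chiral and $1/N_c$ expansion, the leading term of $R$ is finite and contains no unknown constant, Eq.~(\ref{R}).
\item[(C)] In the static one-loop meson cloud, $0.61<\Delta/S<1$ for every form factor and every coupling strength.
\end{itemize}
Results (A) and (B) belong to the effective theory of QCD, and (C) to a class of models. Loop corrections to the moments themselves are well known \cite{CP,LMW,AF,Go}, and have been sorted by the number of quarks involved in \cite{DH}. To our knowledge $R$ has not been extracted from them.

\section{The meson cloud of baryons: what drops out of the sum rule}

We first recall how Eq.~(\ref{S}) arises \cite{DM}. Three spins form two states of spin $1/2$ and projection $+1/2$. On these states $\sigma_{1z},\sigma_{2z},\sigma_{3z}$ span all real symmetric matrices. Let $P_i^a$ project quark $i$ on flavour $a$. A current attached to a light valence line 1 then gives its charge times
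\begin{multline*}
[g_1+g_6(P^s_2+P^s_3)+g_8P^s_2P^s_3]\,\sigma_{1z}\\
+\big\{[g_3+g_5P^s_2+g_7P^s_3+g_9P^s_2P^s_3]\,\sigma_{2z}+(2\leftrightarrow3)\big\}.
\end{multline*}
Closed loops and strange valence lines do not contribute to isovector moments. Hence
\begin{align*}
p+n&=\tfrac13(g_1+2g_3)+2\Delta,\qquad V_N=\tfrac13(5g_1-2g_3),\\
V_\Sigma&=\tfrac13(4g_1+2g_3-2g_5+4g_6+4g_7),\qquad T=g_1-g_3+g_6-g_7,\\
V_\Xi&=\tfrac13(-g_1+4g_3+4g_5-2g_6+4g_7-g_8+4g_9),
\end{align*}
and Eq.~(\ref{S}) holds with
\begin{equation}
R=-\tfrac12g_7+\tfrac1{36}g_8-\tfrac19g_9 .
\label{g}
\end{equation}
Thus $R$ receives nothing from an $SU(3)$-symmetric term, or from a term involving at most two valence lines. The latter class includes exchange currents, since flavour exchange equals spin exchange on the symmetric spin-flavour states.

Consider a one-loop graph $\sum_\phi O_\phi h(m_\phi)$, where $\phi=\pi,K,\eta$ and $O_\phi$ is a matrix in the baryon octet. Let $\ell$ be the nucleon element of $O_K$ for the current $\bar s\gamma^\mu s$, so that the graph adds $\ell h(m_K)$ to $L_s$. The quantity $L_l$ is the moment of an extra non-valence flavour degenerate with $u$ and $d$. The same graph therefore adds $\ell h(m_\pi)$ to it \cite{PQ}. It follows that $R=\sum_\phi\rho_\phi h(m_\phi)$, with
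\begin{equation}
\rho_\pi=S[O_\pi]-\tfrac13\ell,\qquad \rho_K=S[O_K]+\tfrac13\ell,\qquad
\rho_\eta=S[O_\eta].
\label{rho}
\end{equation}
The three coefficients must add to zero, by $SU(3)$ symmetry.

We begin with the graph in which the photon couples to the meson \cite{CP}:
\begin{equation}
\begin{gathered}
\delta\mu=\frac{M}{6\pi^2f^2}\sum_{\phi}\sum_{r=8,10}Q_\phi W^r_\phi\int_0^\infty dk\,k^4J(\omega_\phi,E),\\
J(\omega,E)=\frac{2\omega+E}{2\omega^3(\omega+E)^2}.
\end{gathered}
\label{pole}
\end{equation}
Here $M$ is the nucleon mass, $f\simeq92$ MeV and $\omega_\phi^2=k^2+m_\phi^2$. The emitted meson has charge $Q_\phi$. The intermediate baryon lies in the multiplet $r$, at an energy $E$ above the external one. In terms of the axial couplings $D$, $F$ and $w=(5D^2-6DF+9F^2)/3$, the weights $Q_\phi W^8_\phi$ are
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
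 & $\pi^\pm$ & $K^+$ & $K^-$\\ \hline
$p+n$ & $0$ & $w$ & $0$\\
$V_N$ & $2(D+F)^2$ & $F^2+2DF-\frac13D^2$ & $0$\\
$V_\Sigma$ & $\frac43D^2+4F^2$ & $(D+F)^2$ & $(D-F)^2$\\
$V_\Xi$ & $2(D-F)^2$ & $0$ & $F^2-2DF-\frac13D^2$\\
$T$ & $4DF$ & $\frac12(D+F)(3F-D)$ & $\frac12(D-F)(D+3F)$\\ \hline
$S$ & $-w/3$ & $w/3+y$ & $-y$
\end{tabular}
\end{center}
where $y=(D^2-12DF+9F^2)/18$. The $K^+$ and $K^0$ emitted by a nucleon each contain an $\bar s$, so $\ell=-w$. Keeping kaons and antikaons apart, we find
\begin{equation}
(\rho_\pi,\rho_K,\rho_{\bar K})=(0,\,y,\,-y).
\label{y}
\end{equation}

For the decuplet, take first the $SU(6)$ couplings, with $D=g$ and $F=2g/3$. Emission of a meson $a\bar b$ is then described by $gG^j$, where $G^j=\sum_i\sigma_i^j(|b\rangle\langle a|)_i$. This operator does not lead out of the 56-plet. By closure, $(W^8+W^{10})/g^2$ is the matrix element of
\begin{equation}
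-\tfrac i2\epsilon^{zjk}G^{j\dagger}G^k=\sum_iP^a_i\sigma_{iz}
+\tfrac12\sum_{i\ne j}P^a_iP^b_j(\sigma_{iz}-\sigma_{jz}).
\label{clos}
\end{equation}
At most two lines appear here, so the sum has no remainder. The decuplet coefficients are therefore opposite to those in Eq.~(\ref{y}), where now $y=-g^2/6$. Also $\ell=-g^2$ for the sum, of which $-5g^2/3$ comes from the octet and $2g^2/3$ from the decuplet. Any other octet-decuplet coupling only rescales the decuplet weights.

As long as each multiplet is degenerate, kaons and antikaons share the same integral and cancel in $R$. \emph{The graph (\ref{pole}) then gives $R=0$ for any $SU(3)$-symmetric couplings, any octet-decuplet splitting and any cutoff.}

This graph is the only source of $m_q^{1/2}$ terms. The nonanalytic part of $\int dk\,k^4/\omega^4$ is $-3\pi m/4$, so
\begin{equation}
\Delta=S+O(m_q\ln m_q),\qquad
S=-\frac{wM(m_K-m_\pi)}{24\pi f^2}+O(m_q\ln m_q).
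\end{equation}
The table shows that Gerasimov's combination has the same leading term. The leading term of the strange magnetic radius, $\langle r^2\rangle^s_M=-6\,dG^s_M/dQ^2|_0$, is $-wM/(16\pi f^2m_K)$ \cite{HMS}. Eliminating $w/f^2$ completes result (A):
\begin{equation}
\langle r^2\rangle_M^s=\frac{3S}{2m_K(m_K-m_\pi)}\left[1+O(m_q^{1/2}\ln m_q)\right].
\label{rad}
\end{equation}

\section{$SU(6)$ breaking and the OZI-violating moment of the nucleon}

Let $\delta$ be the octet-decuplet splitting and $\varepsilon$ the increase in baryon mass per strange quark. Following \cite{Go}, we count
\[
m_\phi\sim\delta\sim1/N_c\sim\xi,\qquad \varepsilon\sim m_q\sim\xi^2 .
\]
We keep three valence lines and apply the counting to operator coefficients, as in the hierarchy of \cite{DM}. Each meson loop, and each additional valence line in a vertex, costs a factor $1/N_c$. The $\eta'$ is treated as heavy. The contributions are then as follows.
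\begin{itemize}
\item A tree term enters Eq.~(\ref{g}) first at order $m_q/N_c^2\sim\xi^4$.
\item The graph (\ref{pole}) is of order $\xi^2$. Its $\xi^3$ corrections come from departures from $SU(6)$ couplings, which leave $R=0$, and from one insertion of $\varepsilon$.
\item Tadpoles are of order $\xi^3$. At that order they involve one line and leave $R=0$.
\item The loop with the photon on the baryon, together with wave function renormalization, is of order $\xi^3$.
\item Recoil, the $\Sigma$--$\Lambda$ splitting, $SU(3)$ breaking in loop vertices and two-loop graphs enter at order $\xi^4$ or higher.
\end{itemize}
So $\Delta\sim\xi^2$ and $R\sim\xi^3$, and only two contributions to $R$ have to be calculated. We put ${\cal N}=g^2/(48\pi^2f^2)$.

\emph{The insertion of $\varepsilon$.} In Eq.~(\ref{pole}), $E$ is raised by $\varepsilon$ for kaon emission and lowered by $\varepsilon$ for antikaon emission. Eq.~(\ref{y}) and its decuplet counterpart give
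\begin{equation}
\begin{split}
R_\varepsilon&=\tfrac83{\cal N}M\varepsilon\int dk\,k^4\left[\partial_EJ(\omega_K,\delta)-\partial_EJ(\omega_K,0)\right]\\
&=\tfrac{16}3{\cal N}M\varepsilon\delta\int dk\,k^4\chi(\omega_K),
\end{split}
\label{eps}
\end{equation}
where
\[
\chi(\omega)=\frac{8\omega^2+9\omega\delta+3\delta^2}{4\omega^5(\omega+\delta)^3}
=-\frac{\partial J(\omega,\delta)}{\partial\omega^2}.
\]

\emph{The photon on the baryon.} The leading vertices are $(g/2f)G^j\partial_j\phi$ and $\mu_0{\cal M}^z$. Here $G^j=\sum_i\sigma^j_i\lambda_i$ and ${\cal M}^j=\sum_i\sigma_i^jq_i$, with $\lambda$ the Gell-Mann matrix of the meson and $q$ the charge matrix. Second-order perturbation theory gives
\begin{equation}
\delta\mu={\cal N}\mu_0\sum_\lambda\int dk\,k^4\left[\frac{O_8}{\omega^3}
+\frac{O_{\rm mix}}{\omega^2(\omega+\delta)}+\frac{O_{10}}{\omega(\omega+\delta)^2}\right].
\label{vert}
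\end{equation}
The three terms have two octet, one octet and one decuplet, and two decuplet intermediate states. The first and last include wave function renormalization. The sum $O_0=O_8+O_{\rm mix}+O_{10}$ is the one-line operator $-\frac12\sum_j[G^j,[G^j,{\cal M}^z]]$ \cite{LMW}.

Let $\Pi$ project on the octet. For a flavour matrix $\kappa$, define octet matrices $\hat\kappa$ and $\bar\kappa$ by $\Pi\sum_i\sigma_i^j\kappa_i\Pi=\hat\kappa\sigma^j$ and $\Pi\sum_i\kappa_i\Pi=\bar\kappa$. Since $\sum_j\sigma^j\sigma^z\sigma^j=-\sigma^z$,
\begin{equation}
O_8=-\hat\lambda\hat q\hat\lambda-\tfrac32\{\hat q,\hat\lambda^2\}.
\end{equation}

The mixed term can also be reduced to octet matrices. Rotational invariance gives $\Pi{\cal M}^i(1-\Pi)G^j\Pi=u\,(\delta^{ij}-\frac13\sigma^i\sigma^j)$ for some matrix $u$, so that $O_{\rm mix}=\frac43(\hat\lambda u+u^\dagger\hat\lambda)$. Projecting the one-line commutator $[{\cal M}^i,G^j]$ on the octet, and separating its $\delta^{ij}$ and $\epsilon^{ijk}$ parts, we get
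\[
\tfrac23(u-u^\dagger)+[\hat q,\hat\lambda]=\overline{[q,\lambda]},\qquad
-\tfrac13(u+u^\dagger)+\{\hat q,\hat\lambda\}=\widehat{\{q,\lambda\}} .
\]
Therefore
\begin{equation}
O_{\rm mix}=-2O_8-2Y+Z,\qquad Y=\big\{\hat\lambda,\widehat{\{q,\lambda\}}\big\},\qquad
Z=\widehat{[\lambda,[q,\lambda]]}.
\end{equation}
The bracket in Eq.~(\ref{vert}) becomes
\begin{equation}
\begin{gathered}
\frac{O_0}{\omega(\omega+\delta)^2}+(Z-2Y)\,h_1+O_8\,h_2,\\
h_1=\frac{\delta}{\omega^2(\omega+\delta)^2},\qquad
h_2=\frac{\delta^2}{\omega^3(\omega+\delta)^2}.
\end{gathered}
\label{br}
\end{equation}
The operators $O_0$ and $Z$ act on one line and have no remainder. Their values of $\ell$ are $-2$ and $4$. This graph thus contributes to $R$ only because the decuplet is split from the octet.

It remains to evaluate $O_8$ and $Y$. The $\hat\lambda$ are the usual axial matrices with $D=1$, $F=2/3$.
\begin{itemize}
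\item For pions they are $\frac53\tau^a$ on $N$, $-\frac13\tau^a$ on $\Xi$, $\frac43$ times the isospin generator on $\Sigma$, and $2/\sqrt3$ between $\Lambda$ and $\Sigma^a$.
\item For the $\eta$ they are $(1,2,-2,-3)/\sqrt3$ on $(N,\Sigma,\Lambda,\Xi)$.
\item Summed over kaons, the squared couplings of a nucleon to $\Lambda$ and $\Sigma$ are $3$ and $\frac13$. The strange quark has $\langle\sigma_z\rangle=1$ and $-\frac13$ in these hyperons. Hence $\ell=-\frac{26}9$ for $O_8$ and $\ell=\frac{20}3$ for $Y$.
\end{itemize}
Matrix multiplication and Eq.~(\ref{rho}) give
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cc|ccccc|c|c}
 & & $p+n$ & $V_N$ & $V_\Sigma$ & $V_\Xi$ & $T$ & $12S$ & $\rho$\\ \hline
$O_8$ & $\pi$ & $-\frac{100}9$ & $-\frac{1000}{27}$ & $-\frac{496}{27}$ & $\frac8{27}$ & $-\frac{100}9$ & $-\frac{416}{27}$ & $-\frac{26}{81}$\\
 & $K$ & $-\frac{14}9$ & $-\frac{422}{27}$ & $-\frac{584}{27}$ & $\frac{94}{27}$ & $-\frac{158}9$ & $\frac{296}{27}$ & $-\frac4{81}$\\
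 & $\eta$ & $-\frac49$ & $-\frac{20}9$ & $-\frac{64}9$ & $4$ & $-\frac83$ & $\frac{40}9$ & $\frac{30}{81}$\\ \hline
$Y$ & $\pi$ & $\frac{100}9$ & $\frac{20}3$ & $\frac{64}9$ & $\frac49$ & $\frac83$ & $\frac{152}3$ & $2$\\
 & $K$ & $-\frac{20}9$ & $\frac{52}9$ & $\frac{32}3$ & $\frac{44}9$ & $\frac43$ & $-\frac{128}3$ & $-\frac43$\\
 & $\eta$ & $\frac49$ & $\frac{20}9$ & $\frac{32}9$ & $\frac43$ & $0$ & $-8$ & $-\frac23$
\end{tabular}
\end{center}
The rows were obtained separately, so the vanishing of $\sum_\phi\rho_\phi$ in both blocks is a check.

Write $[h]^\pi_K=h(\omega_\pi)-h(\omega_K)$, and similarly for $K$ and $\eta$. Adding Eq.~(\ref{eps}), we arrive at result (B):
\begin{equation}
\boxed{\begin{aligned}
R&=-{\cal N}\int_0^\infty dk\,k^4\,r(k)+O(\xi^4),\\
r&=\mu_0\left[4h_1+\tfrac{26}{81}h_2\right]^\pi_K
+\mu_0\left[\tfrac43h_1+\tfrac{30}{81}h_2\right]^K_\eta
-\tfrac{16}3M\varepsilon\delta\,\chi(\omega_K).
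\end{aligned}}
\label{R}
\end{equation}
Since $r=O(k^{-6})$, the integral converges and needs no counterterm. It is also elementary. Let
\[
\Phi=\int_0^\infty\frac{dk}{\omega(\omega+\delta)}=\frac{\arccos(\delta/m)}{\sqrt{m^2-\delta^2}},
\]
continued analytically for $m<\delta$. Up to $m$-independent terms, which cancel in Eq.~(\ref{R}),
\begin{align*}
H\equiv\int dk\,k^4h_1&=\frac{\pi m^3}{2\delta}-\frac{(m^2+2\delta^2)(m^2-\delta^2)}{\delta}\Phi-m^2+2\delta^2\ln m,\\
\Psi\equiv\int dk\,k^4J(\omega,\delta)&=\tfrac32\left[\delta\ln m-(m^2-\delta^2)\Phi\right],\\
\int dk\,k^4h_2&=2\delta\Psi-2H,\qquad \int dk\,k^4\chi=\tfrac34\Phi .
\end{align*}

\emph{A bound for arbitrary form factors.} Loops with pointlike vertices overestimate the contribution of large momenta \cite{Ham}. Consider therefore the static cloud model formed by the graphs (\ref{pole}) and (\ref{vert}) with $SU(6)$ couplings, the former taken to first order in $\varepsilon$. Every integrand is multiplied by the same weight $v(k)\ge0$, restricted only by convergence. Any valence currents on one or two lines may be added, since they change neither $\Delta$ nor $R$. The values of $\ell$ found above give
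\[
R=-{\cal N}\int dk\,k^4v\,r,\qquad \Delta=-{\cal N}\int dk\,k^4v\,(d_0+d_1+d_2),
\]
where
\begin{align*}
d_0&=\tfrac83M\left[\tfrac53J(\omega,0)-\tfrac23J(\omega,\delta)\right]^\pi_K,\\
d_1&=\tfrac13\mu_0\left[\frac2{\omega(\omega+\delta)^2}+\tfrac{28}3h_1+\tfrac{26}9h_2\right]^\pi_K,\\
d_2&=-\tfrac83M\varepsilon\left[\tfrac53\partial_EJ(\omega_K,0)-\tfrac23\partial_EJ(\omega_K,\delta)\right].
\end{align*}
We compare the integrands at each $k$. The functions
\[
\alpha=-\frac{\partial h_1}{\partial\omega^2}=\frac{\delta(2\omega+\delta)}{\omega^4(\omega+\delta)^3},\qquad
-\frac{\partial h_2}{\partial\omega^2}=\frac{\delta^2(5\omega+3\delta)}{2\omega^5(\omega+\delta)^3}
\]
are positive and decreasing. Put $x_i=[h_i]^\pi_K$ and $\nu=(m_\eta^2-m_K^2)/(m_K^2-m_\pi^2)$. Then $x_i>0$ and $0\le[h_i]^K_\eta\le\nu x_i$, so
\begin{equation}
r<\tfrac43(3+\nu)\mu_0x_1+\tfrac1{81}(26+30\nu)\mu_0x_2 .
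\label{up}
\end{equation}

Next, $\chi\le2/\omega^6$ and $\alpha\le2\delta/\omega^6$. The function in the bracket of $d_0$ therefore decreases with $\omega^2$ at the rate $\frac{10}3\omega^{-6}-\frac23\chi\ge\alpha/\delta$. Moreover $d_2>0$, because $-\partial_EJ=(3\omega+E)/[2\omega^3(\omega+E)^3]$ is positive and decreases with $E$. Hence
\begin{equation}
d_0+d_1+d_2>\left(\frac{8M}{3\delta}+\frac{28}9\mu_0\right)x_1+\frac{26}{27}\mu_0x_2 .
\label{down}
\end{equation}

Finally, $x_1\ge(m_K^2-m_\pi^2)\alpha(\omega_K)$. For $t=\delta/\omega_K\le1$ we have $\delta\chi/\alpha=(8+9t+3t^2)/(8+4t)\le\frac53$. Thus $r>0$ at every $k$, provided that
\begin{equation}
\delta\le m_K,\qquad \mu_0(m_K^2-m_\pi^2)>\tfrac{20}9M\varepsilon .
\label{cond}
\end{equation}
Under these conditions, integrating Eqs.~(\ref{up}) and (\ref{down}) gives
\begin{equation}
0<\frac R\Delta<\max\left\{\frac{3(3+\nu)\mu_0\delta}{6M+7\mu_0\delta},\ \frac{13+15\nu}{39}\right\}.
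\label{bound}
\end{equation}
The bound does not depend on $g$, $f$ or $v$.

\emph{Numerical values.} We take $\mu_0=2.8$ and, in GeV,
\[
M=0.939,\quad \delta=0.23,\quad \varepsilon=0.19,\quad
(m_\pi,m_K,m_\eta)=(0.138,\,0.496,\,0.548).
\]
The second condition in Eq.~(\ref{cond}) reads $0.64>0.40$. The right side of Eq.~(\ref{bound}) is $0.62$, which is result (C). It would be $0.70$ for $\delta=0.29$ GeV.

The measured moments \cite{PDG} give $p=2.793$, $n=-1.913$, $V_\Sigma=3.618(27)$, $V_\Xi=-0.599(14)$ and $\mu(\Lambda\Sigma)=1.61(8)$. Then
\begin{equation}
S=-0.041\pm0.024 .
\end{equation}
At the central value of $S$, the bound confines $\Delta$ to
\begin{equation}
-0.041<\Delta<-0.025 .
\label{range}
\end{equation}
This is about one eighth of the range allowed in \cite{DM}.

For pointlike vertices the closed forms give $R=-1.02\,{\cal N}$ GeV$^2$. The leading term of the sea moment, which is the $d_0$ term, is $\Delta_0=-2.55\,{\cal N}$ GeV$^2$. To the order calculated we may write
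\begin{equation}
\Delta=\frac{S}{1+R/\Delta_0}\,[1+O(\xi^2)]\simeq\frac S{1.40}=-0.029\pm0.017,
\label{final}
\end{equation}
where the error is experimental only. A direct lattice calculation gives $\Delta=-0.022(11)(9)$ \cite{Su}.

The ratio form of Eq.~(\ref{final}) is a choice, and it matters numerically. With $g=0.76$ one finds $\Delta_0=-0.37$, nine times the measured $S$, and $R=-0.15$. The formally equivalent expression $S-R$ would give $+0.11$. The expansion therefore does not reproduce the absolute size of the loops at the physical kaon mass. We use the ratio because $g/f$ cancels in it, and because Eq.~(\ref{bound}) shows that $R/\Delta$ stays bounded however the loops are cut off.

Eq.~(\ref{rad}) gives, again with the experimental error only,
\begin{equation}
\langle r^2\rangle_M^s=-0.013\pm0.008\ {\rm fm}^2 .
\end{equation}
The continuum lattice value is $-0.0121(29)$ fm$^2$ \cite{Al}. The formula of \cite{HMS}, evaluated directly with $D=0.80$ and $F=0.47$, gives $-0.17$ fm$^2$. Corrections to Eq.~(\ref{rad}) contain an unknown constant \cite{Ham}, so the closeness of the agreement may be partly accidental.

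\section{Concluding remarks}

The three-quark term in the sum rule for the nucleon sea is calculable at leading order. It is generated by the octet-decuplet splitting and has the same sign as the sea moment, so neglecting it overestimates $|\Delta|$. With it included, Eq.~(\ref{S}) determines $\Delta$ from measured quantities through next-to-leading order in $\xi$.

The range (\ref{range}) is not a bound in full QCD. It omits, among other things, the short-distance three-quark term of order $\xi^4$. We have also neglected isospin breaking; $\Lambda\Sigma^0$ mixing alone shifts $S$ by about $0.005$. The moment $G_M^s(0)$ itself contains a flavour-singlet constant to which electromagnetic moments are blind \cite{MI}. We do not improve on the lattice value $G_M^s(0)=-0.0179(20)$, or on the precision of the lattice radius \cite{Al}.

Almost all of the experimental error comes from the transition moment, with $\partial S/\partial\mu(\Lambda\Sigma)=0.29$. We have not included the recent BESIII study of $\Sigma^0\to\Lambda e^+e^-$ \cite{BES}. A one per cent measurement of $\mu(\Lambda\Sigma)$ would reduce the experimental error in Eq.~(\ref{final}) to about $0.005$, less than half of the correction found here.

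\end{document}
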